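# Wilson loops in Ising lattice gauge theory without a cluster expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Forsström–Viklund second-order estimate for Wilson loops in low-temperature Ising lattice gauge theory on $\mathbb Z^m$, in a larger temperature range. The proof consists of two elementary inductions and a count. For $m\ge4$ we obtain exactly their formula. For $m=3$ their formula is missing a term, which we supply.

## 1. The result

Fix $m\ge3$ and put
$$D=2(m-1),\qquad M=10(m-2),\qquad x=\exp(-4\beta),\qquad x_0=\frac1{10M}.$$
Constants in $O(\cdot)$ depend only on $m$. Distances are taken in the sup norm.

Edges, plaquettes and cubes are the unoriented cells of $\mathbb Z^m$ of dimensions 1, 2 and 3. Sets of cells are added modulo 2. For a set of edges $\sigma$, let $d\sigma$ be the set of plaquettes with an odd number of sides in $\sigma$. A single edge $e$ has $|de|=D$.

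Ising lattice gauge theory on $B_N=[-N,N]^m$, with free boundary conditions, gives each set $\sigma$ of edges of $B_N$ a probability proportional to $x^{|d\sigma|}$, where $d$ is computed in $B_N$. This is the normalization of $\beta$ in [FV].

A *loop* $\gamma$ is a finite nonempty set of edges with even degree at every vertex. Put
$$W_\gamma=(-1)^{|\sigma\cap\gamma|},\qquad \langle W_\gamma\rangle=\lim_{N\to\infty}\mathbb E_N W_\gamma .$$
The limit is well known to exist, by Griffiths' inequality; see [FLV].

Two distinct edges are *adjacent* if they lie in a common plaquette. Let $\ell=|\gamma|$. Let $\ell_c$ and $\ell_b$ count the unordered pairs of adjacent edges of $\gamma$ that are perpendicular (corners) and parallel (bottlenecks), respectively.

A *tripod* is a set of three mutually perpendicular edges with a common endpoint. If $m=3$, let $t(\gamma)$ be the number of tripods containing an odd number of edges of $\gamma$. For a self-avoiding loop this is $8\ell-4\ell_c$, since a straight vertex contributes 8 and a corner contributes 4. If $m\ge4$, put $t(\gamma)=0$.

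**Theorem 1.** *Let $\beta\ge\frac14\log(10M)$, that is, $x\le x_0$. For every loop $\gamma$,*
$$-\log\langle W_\gamma\rangle=2\ell x^D+\bigl(6D\ell-4\ell_c-4\ell_b+t(\gamma)\bigr)x^{2D-2}+O(\ell x^{2D}).\tag{1}$$

### Previous work

The model is due to Wegner [We]. Its low-temperature analysis by cluster expansion is classical [MM, Se]. Chatterjee [Ch] found the leading behaviour of $\langle W_\gamma\rangle$ for $m=4$, with an additive error suited to loops that grow with $\beta$. This was extended to other groups in [Ca, FLV].

The second-order estimate, uniform over all loops at fixed $\beta$, is the main theorem of Forsström and Viklund [FV, Theorem 1.2]. It asserts (1), without $t(\gamma)$, for $m\ge3$ and
$$\beta>\beta_0=\tfrac12\log M+\tfrac16 .$$
Their proof uses the convergence theorem for cluster expansions, Ursell functions and tail estimates for clusters. It also imports a description of small vortices from the four-dimensional papers [FLV, Fo].

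I know of no other proof. The recent paper [XZL], for example, derives perimeter bounds by cluster expansion and refers to [FV] for the coefficients. All numbering and comments concerning [FV] refer to its arXiv version.

### What is new

- **The proof uses no cluster expansion.** We write $\mathbb E_NW_\gamma$ as a ratio of two partition functions and build both one vortex at a time. The vortices not linked with $\gamma$ go in first and cancel exactly. What remains is a finite sum with one term for each linked vortex. We bound its terms by Dobrushin's induction [Do, SS], which is proved in full in §3.
- **Small vortices are classified in all dimensions at once**, using the handshake lemma (§4).
- **The range of $\beta$ is larger**, since $\frac14\log(10M)<\beta_0$.
- **The case $m=3$ is corrected.** By Theorem 1, the statement in [FV] is false for $m=3$. The cause is that [FV, Lemma 2.5] omits the vortices $d\tau$ with $\tau$ a tripod. An independent check is given at the end of §5.

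The proof quotes only two facts from topology. A box is contractible. A box with an open sub-box removed is homotopy equivalent to $S^{m-1}$, and so is simply connected.

Sections 2–5 prove Theorem 1. Section 6 is a supplement that recovers the other theorems of [FV] from the same lemmas.

## 2. Vortices

We use the standard vortex representation, as in [Ch, FV]. Fix an integer $L$ with $\gamma\subset B_L$, and let $N\ge3L+3D$.

A set of plaquettes in $B_N$ is *closed* if it contains an even number of faces of each cube of $B_N$. Since $B_N$ is contractible, the closed sets are exactly the sets $d\sigma$. By linearity, each arises from the same number of $\sigma$.

If $q$ is a set of plaquettes in $B_N$ with boundary $\gamma$ modulo 2, then
$$|\sigma\cap\gamma|\equiv|d\sigma\cap q|\pmod 2.\tag{2}$$
Such a $q$ exists inside $B_L$. Call the closed set $d\sigma$ *odd* or *even* according to the parity in (2). In particular, every odd set has a plaquette in $B_L$.

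Two plaquettes are *neighbours* if they are faces of a common cube. A plaquette has at most $M$ neighbours, and a connected set of $k$ plaquettes has diameter at most $k$. A *vortex* is a nonempty connected closed set. Two vortices *touch* if their union is connected.

The components of a closed set are closed. Hence closed sets correspond bijectively to families of pairwise non-touching vortices. Given weights $w$ and a set $A$ of vortices, define
$$Z(A)=\sum_{\substack{S\subset A\\ \text{pairwise non-touching}}}\ \prod_{\nu\in S}w(\nu).$$
Write $Z^+$ when $w(\nu)=x^{|\nu|}$. Write $Z^-$ when the weights of the odd vortices are changed to $-x^{|\nu|}$. Parity is additive, so if $\Lambda$ is the set of all vortices,
$$\mathbb E_NW_\gamma=Z^-(\Lambda)/Z^+(\Lambda).\tag{3}$$

**Lemma 2.** *At most $(3M)^{k-1}$ vortices of size $k$ contain a given plaquette. The number $n_k$ of odd vortices of size $k$ is $O(\ell k^m(3M)^k)$.*

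*Proof.* Explore the vortex by breadth-first search from the given plaquette. For each of the first $k-1$ plaquettes found, list its neighbours in a fixed order in $M$ slots, and mark the slots at which a new plaquette of the vortex is found. The $k-1$ marks determine the vortex, and $\binom{(k-1)M}{k-1}\le(3M)^{k-1}$.

Now let $\nu$ be odd and of size $k$, and let $v\in B_L$ be one of its vertices. Then $\nu$ lies in the open box $U=v+(-k-1,k+1)^m$.

Suppose that $\gamma$ avoids $U$. Then $k+1\le2L$, so $U\subset B_N$. Since $B_N\setminus U$ is simply connected, $\gamma$ bounds a set of plaquettes in it. This set is disjoint from $\nu$, so $\nu$ is even by (2), a contradiction.

Thus $\nu$ contains one of the $O(\ell k^m)$ plaquettes within distance $k+1$ of $\gamma$, and the first claim applies. ∎

## 3. Adding one vortex

Let $|x|\le x_0$ and $|w(\nu)|\le|x|^{|\nu|}$ for all $\nu$. Complex values are allowed, although they are needed only in §6.

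A vortex touching $\nu$ contains a plaquette of $\nu$ or a neighbour of one. By Lemma 2 and $M\ge10$,
$$\varepsilon(\nu):=\sum_{\nu'\text{ touching }\nu}|2x|^{|\nu'|}\le(M+1)|\nu|\sum_{k\ge1}(3M)^{k-1}|2x|^k\le\frac{M+1}{2M}|\nu|\le0.55\,|\nu|.\tag{4}$$

**Lemma 3 (after Dobrushin).** *If $\nu\notin A$, then $Z(A\cup\{\nu\})=Z(A)\exp\delta$, where*
$$\delta=\log\bigl(1+w(\nu)\exp(-s)\bigr)\ \text{ for some } |s|\le\varepsilon(\nu),\qquad\text{and}\qquad|\delta|\le|2x|^{|\nu|}.$$
*If the weights are real, so are $s$ and $\delta$.*

*Proof.* Induct on $|A|$. Let $A'$ consist of the members of $A$ that do not touch $\nu$. Then
$$Z(A\cup\{\nu\})=Z(A)+w(\nu)Z(A').$$
Add the members of $A\setminus A'$, if any, to $A'$ one at a time. The induction hypothesis gives $Z(A)=Z(A')\exp s$ with $|s|\le\varepsilon(\nu)$. Hence $Z(A\cup\{\nu\})=Z(A)(1+z)$, where $z=w(\nu)\exp(-s)$.

By (4) and $\exp(0.55)<1.8$, we have $|z|\le0.9\,|2x|^{|\nu|}<0.1$. Therefore
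$$|\log(1+z)|\le\frac{|z|}{1-|z|}\le|2x|^{|\nu|}.\qquad∎$$

## 4. Small vortices

In this section we work in all of $\mathbb Z^m$.

**Lemma 4.** *The nonempty closed sets $\omega$ with $|\omega|<2D$ are:*

1. *$de$ for an edge $e$, of size $D$;*
2. *$de+de'$ for adjacent edges $e,e'$, of size $2D-2$;*
3. *only when $m=3$, $d\tau$ for a tripod $\tau$, of size $6=2D-2$.*

*All are connected. The only repetition in the list is that two opposite tripods at a vertex give the same set.*

*Proof.* The listed sets are closed and have the stated sizes. We prove the converse by induction on $|\omega|$.

Let $\Pi$ be the plane of some lattice plaquette, and let $Q$ be the set of plaquettes of $\omega$ in $\Pi$. There are $D-2$ unit lattice vectors $u$ normal to $\Pi$. For a cell $c$, write $c\times u$ for the cell swept out by moving $c$ along $u$.

For each $u$, form a graph $G_u$ on the cubes of the three-dimensional half-space $\Pi+[0,\infty)u$, joining two cubes when their common face belongs to $\omega$. We identify the edges of $G_u$ with these faces. Then $Q$ and the edge sets of the graphs $G_u$ are disjoint subsets of $\omega$. Since $\omega$ is closed,

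> the vertices of odd degree in $G_u$ are exactly the cubes $p\times u$ with $p\in Q$.

By the handshake lemma, $|Q|$ is even. Summing over all planes shows that $|\omega|$ is even, so $|\omega|\le2D-2$. Now fix $\Pi$ with $Q\ne\emptyset$.

*Case 1: $Q$ consists of two plaquettes sharing an edge $e$.* Each $G_u$ contains a path between its two odd vertices. This path is either the single face $e\times u$ or has length at least 3.

So if $j$ plaquettes of $de$ are missing from $\omega$, then $|\omega|\ge D+2j$. It follows that $2j<D$ and
$$|\omega+de|=|\omega|-D+2j<|\omega|\le2D-2 .$$
By induction, $\omega+de$ is empty or equals some $de'$. In the latter case $e$ and $e'$ are adjacent, since otherwise $|\omega|=2D$.

*Case 2: $Q$ is not of that form.* Then every $G_u$ has at least two edges, so
$$2D-2\ge|\omega|\ge2+2(D-2).$$
Equality holds throughout. Thus $|Q|=2$, each $G_u$ is a two-step path, and $\omega$ contains nothing else.

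A two-step path between distinct cubes of the bottom layer stays in that layer. Hence
$$\omega=Q+\sum_u\alpha_u\times u,$$
where $\alpha_u$ is the pair of adjacent edges of $\Pi$ crossed by a two-step path between the two plaquettes of $Q$. If all $\alpha_u$ equal the same pair $\alpha$, then $\omega=d\alpha$ and we are done.

Suppose $m\ge4$. For perpendicular $u,u'$ and an edge $e$ of $\Pi$, the only faces of the cube $e\times u\times u'$ that can lie in $\omega$ are $e\times u$ and $e\times u'$. Closedness gives $\alpha_u=\alpha_{u'}$, and likewise $\alpha_{-u}=\alpha_{u'}$. So all $\alpha_u$ agree.

Suppose $m=3$ and $\alpha_u\ne\alpha_{-u}$. The two paths then pass on opposite sides of a vertex $v$ of $\Pi$, and $d(v\times u)=(\alpha_u+\alpha_{-u})\times u$. Therefore $\omega=d\tau$ for the tripod $\tau=\alpha_{-u}\cup\{v\times u\}$. This completes the list.

Each listed set is connected, because each of its components is closed and so has at least $D$ plaquettes.

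It remains to check repetitions. In types 1 and 2, the generating edges are exactly the edges lying in three or more plaquettes of $\omega$. In type 3 there is no such edge. There the six plaquettes have a unique common vertex, and they join the six edges at that vertex in a cycle alternating between $\tau$ and its opposite. So $d\tau$ determines this pair of tripods, and both give the same set. ∎

## 5. Proof of Theorem 1

The functions $Z^+$ and $Z^-$ take the same positive value on the set of all even vortices. Starting from that set, add the odd vortices one at a time, in any order. Let $\delta_\nu^\pm$ be the increments given by Lemma 3. By (3),
$$-\log\mathbb E_NW_\gamma=\sum_{\nu\text{ odd}}(\delta_\nu^+-\delta_\nu^-).\tag{5}$$

**Large vortices.** Since $6Mx\le3/5$, Lemmas 2 and 3 bound the total contribution of the terms with $|\nu|\ge2D$ by
$$2\sum_{k\ge2D}n_k(2x)^k=O\Bigl(\ell\sum_{k\ge2D}k^m(6Mx)^k\Bigr)=O(\ell x^{2D}).$$

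**Small vortices.** Let $\nu$ be odd with $|\nu|<2D$. It meets $B_L$. So $\nu$, and any vortex of size less than $D$ touching it, lie in $B_{L+3D}$. Vortices in that box avoid the boundary of $B_N$ and are therefore closed in $\mathbb Z^m$.

By Lemma 4, $\nu$ is on the list, and no vortex of size less than $D$ touches it. The sum over $k$ in (4) can thus start at $k=D$, which gives $\varepsilon(\nu)=O(x^D)$. Since $|\nu|\ge D$, Lemma 3 yields
$$\delta_\nu^\pm=\log\bigl(1\pm x^{|\nu|}(1+O(x^D))\bigr)=\pm x^{|\nu|}+O(x^{2D}).$$
There are $O(\ell)$ such vortices, so (5) becomes
$$-\log\mathbb E_NW_\gamma=2n_Dx^D+2n_{2D-2}x^{2D-2}+O(\ell x^{2D}).\tag{6}$$

**The coefficients.** We count the odd sets in Lemma 4.

- The set $de$ is odd exactly when $e\in\gamma$. Hence $n_D=\ell$.
- The set $de+de'$ is odd exactly when just one of $e,e'$ lies in $\gamma$. Each edge is adjacent to $3D$ others, so there are $3D\ell-2(\ell_c+\ell_b)$ such pairs.
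- Tripods give $t(\gamma)/2$ further odd sets.

Thus $n_{2D-2}=3D\ell-2\ell_c-2\ell_b+t(\gamma)/2$. Substituting in (6) and letting $N\to\infty$ proves (1). ∎

**A check for $m=3$.** Vortices of size 6 are dual to six-step polygons of the cubic lattice. It is classical that there are 22 of these per site [OEIS]. Lemma 4 gives 18 from adjacent pairs and 4 from tripods.

If $\gamma$ bounds a single plaquette, the odd vortices are those containing that plaquette, so $n_6=22\cdot6/3=44$. The coefficient of $x^6$ is therefore 88. Formula (1) gives $96-16-8+16=88$, whereas omitting $t(\gamma)$ gives 72.

## 6. Supplement: free energy and quark potential

The same lemmas give Theorems 1.1, 1.4 and 1.7 of [FV], in corrected form.

Put $Z_N=Z^+(\Lambda)$, the partition function as normalized in [FV, §3.2]. Let $P_N$ be the number of plaquettes of $B_N$. Let $W_{R,T}$ be the Wilson variable of an axis-parallel $R\times T$ rectangle. Put $\chi=1$ if $m=3$, and $\chi=0$ otherwise.

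**Theorem 5.** *(a) For $\operatorname{Re}\beta>\beta_0$, the limit $F=\lim_N P_N^{-1}\log Z_N$ exists and is analytic, and*
$$F=\tfrac2{m-1}x^D+\bigl(6+\tfrac43\chi\bigr)x^{2D-2}+O(|x|^{2D}).$$

*(b) For $\beta>\beta_0$, there are numbers $V(R)$ such that, for all $R,T\ge1$,*
$$-\log\langle W_{R,T}\rangle=TV(R)+O(R).$$
*The limit $V=\lim_{R\to\infty}V(R)$ exists. It is also the limit of $-\log\langle W_{R,T}\rangle/(R+T)$ as $\min(R,T)\to\infty$, and*
$$V=4x^D+(12D+16\chi)x^{2D-2}+O(x^{2D}).$$

Apart from the terms in $\chi$, this differs from [FV] in two ways. The coefficient 6 replaces their $(12m-20)/(2m-3)$, and the dependence of the error on $R$ is explicit.

*Proof.* In the stated range, $|x|\le0.6\,x_0$. We bound the Taylor coefficients in $x$ and then treat them one at a time.

*Bounds.* The increments in Lemma 3 are analytic in $|x|<x_0$ and vanish at 0. On this disc, Lemmas 2 and 3 show that $\log Z_N=O(P_N)$ and that the right side of (5) is $O(\ell)$. By Cauchy's estimate, their $k$-th Taylor coefficients are, respectively,
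$$O(P_Nx_0^{-k})\qquad\text{and}\qquad O(\ell x_0^{-k}).\tag{7}$$
By dominated convergence, the limits below may therefore be taken coefficient by coefficient.

*Locality.* We use a standard observation (see [Do, SS]). Regard the weights as indeterminates. The coefficient of a monomial $w(\nu_1)\cdots w(\nu_j)$, with repetitions allowed, in the formal series $\log Z(\Lambda)$ is unchanged when all other weights are set to zero. So it depends only on which of the $\nu_i$ coincide or touch. It vanishes unless $\bigcup_i\nu_i$ is connected, since otherwise the restricted partition function factorizes.

This monomial contributes at order $x^k$, where $k=\sum_i|\nu_i|$. For fixed $k$, the contributing monomials that avoid the boundary of $B_N$ fall into finitely many translation classes. Those meeting the boundary contribute $o(P_N)$ in total.

*(a)* By locality, each Taylor coefficient of $P_N^{-1}\log Z_N$ converges. With (7), this gives existence and analyticity. By Lemma 4, only single vortices contribute to the limit below order $2D$, each with coefficient 1. Per plaquette, there are $2/(m-1)$, $6$ and $4\chi/3$ vortices of the three types. The remaining terms are $O(|x|^{2D})$ by (7).

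*(b)* A monomial contributes twice its coefficient to (5) if $\omega=\sum_i\nu_i$ is odd, and nothing otherwise. Odd sets meet $B_L$, so the coefficient of $x^k$ in (5) is independent of $N$ for large $N$. Call it $a_k(R,T)$.

The set $\omega$ lies in an open box $U$ of side $2k+2$. Write $\omega=d\sigma$. Since $B_N\setminus U$ is simply connected, $\sigma$ agrees there with the coboundary of a set of vertices. Subtracting that coboundary, we may take $\sigma\subset\overline U$. Hence $a_k(R,T)$ is a fixed finite linear combination of counts of the following kind: the number of translates of $\sigma$ sharing an odd number of edges with the rectangle.

Each such count is affine in $T$ for $T\ge K:=2k+3$. Indeed, project onto the direction of the sides of length $T$. No translate of $\overline U$ reaches both ends of the rectangle. Those reaching one end contribute an amount independent of $T$. Each of the $T-K$ positions strictly between the ends contributes the same amount.

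Let $b_k(R)$ be the slope of $a_k(R,T)$ for $T\ge K$. By (7), $b_k(R)=O(x_0^{-k})$. The difference $a_k(R,T)-Tb_k(R)$ is constant for $T\ge K$. Applying (7) with $T\le K$ shows that this difference is $O((R+k)x_0^{-k})$ for every $T$. Summing over $k$ proves the first claim, with $V(R)=\sum_kb_k(R)x^k$.

For $R,T\ge K$, the function $a_k$ is symmetric and affine in each variable, and (7) excludes an $RT$ term. So $a_k(R,T)=b_k(R+T)+c_k$ there, for some constants $b_k,c_k$. Both remaining limits therefore equal $\sum_kb_kx^k$.

Finally, the expansion of $V$ follows from Theorem 1. For $R,T\ge2$ we have $\ell=2(R+T)$, $\ell_c=4$, $\ell_b=0$ and $t(\gamma)=\chi(8\ell-16)$. ∎
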